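\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bu}{{\bf u}}
\newcommand{\bx}{{\bf x}}

\begin{document}
\title{Hopping conductivity of a suspension of nanowires:\\
exact localization length and the role of rare long wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider variable range hopping between straight metallic wires
dispersed at random in an insulator. For wires of length $L$ and
concentration $n$, scaling theory gives the Efros-Shklovskii
temperature $T_{ES}\propto 1/(nL^3)^2$. We solve the underlying
problem of the optimal tunneling path at large $n$. For equal wires
the localization length is $\xi\simeq 0.63\,a\,nL^3$, where $a$ is the
decay length in the insulator, and this fixes the coefficient of
$T_{ES}$. For unequal wires we prove that $\xi\propto n$ if and only
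if the length distribution has a finite exponential moment, and we
find the coefficient. If the fraction of wires longer than $\ell$
falls as $\ell^{-\gamma}$ with $\gamma>3$, the exponent $2$ in
$T_{ES}$ is replaced by $2+1/(\gamma-3)$, although the percolation
threshold and the dielectric constant keep their usual form.
\end{abstract}
\maketitle

A composite of metallic granules and an insulator conducts by hopping
as long as the granules do not percolate. Charged impurities supply a
finite bare density of states, the Coulomb interaction opens a gap in
it, and at low temperatures the conductivity follows the
Efros-Shklovskii (ES) law~\cite{ES,Zhang,Review}
\be
\sigma=\sigma_0\,{\rm e}^{-(T_{ES}/T)^{1/2}},\qquad
T_{ES}=\frac{C_{ES}\,e^2}{\kappa_{\rm eff}\,\xi},
\label{eq:ES}
\ee
with $C_{ES}\approx 2.8$. The shape of the granules enters through the
macroscopic dielectric constant $\kappa_{\rm eff}$ and the
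localization length $\xi$. The latter is set by virtual tunneling
along a chain of granules~\cite{Boris,Beloborodov}.

Hu and Shklovskii~\cite{HS} applied this picture to straight wires of
length $L$ and diameter $d$ at concentrations
$1/L^3\ll n\ll 1/L^2d$. They argued that an electron advances by $L$
for each gap of width $1/nL^2$ that it crosses. Up to numerical and
logarithmic factors they obtained
\be
\xi\sim a\,nL^3,\qquad T_{ES}\sim\frac{e^2}{\kappa a\,(nL^3)^2},
\label{eq:HS}
\ee
where $\kappa$ and $a$ are the dielectric constant and the tunneling
decay length of the insulator. This estimate was extended to flexible
wires~\cite{Flexible}, but to our knowledge it has not been sharpened
(see the review~\cite{Review}). Real wires also differ widely in
length. In nearest neighbor tunneling this only changes the
percolation gap to $r_c=2/(\pi n\av{L^2})$~\cite{Otten,Nigro}, so one
might expect Eq.~(\ref{eq:HS}) to survive with $L$ replaced by suitable
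moments. In this paper we show that it does not, and we determine what
replaces it.

We use the model of Ref.~\cite{HS}, with clean wires and elastic
co-tunneling. The wires are segments with Poisson distributed centers,
isotropic directions $\bu$ and independent lengths, with
$\av{L^3}<\infty$. Motion along a wire is free, and crossing a gap $r$
costs the action $r/a$. Let $W(0,\bx)$ be the least total length of
insulator on a path from $0$ to $\bx$. It obeys the triangle inequality
and $W\le x$. By the subadditive ergodic theorem~\cite{Kingman} and
isotropy, the limit
\be
\frac{a}{\xi}=\lim_{x\to\infty}\frac{W(0,\bx)}{x}
=\inf_{x>0}\frac{\av{W(0,\bx)}}{x}
\label{eq:def}
\ee
exists with probability one and is not random. It is uniform in
direction because $W$ is Lipschitz. Equation (\ref{eq:def}) defines
$\xi$. Our statements about this $\xi$ are proved below for a fixed
length distribution and $n\to\infty$. In passing from $\xi$ to
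$T_{ES}$ we take Eq.~(\ref{eq:ES}) as given and use $\kappa_{\rm eff}$
with logarithmic accuracy. The letters $C$ and $c$ denote positive
constants independent of $n$.

Our first result is the exact form of the linear law. Call
$\tau=(L,\bu)$ the type of a wire, and let $d\tau$ be the probability
measure on types. Let $\Lambda(q)$ be the norm, that is, the largest
eigenvalue, of the symmetric kernel
\be
K=f(\tau)\,|\bu\times\bu'|\,f(\tau'),\quad
f(\tau)=\int_{-L/2}^{L/2}{\rm e}^{qsu_z}ds ,
\label{eq:K}
\ee
with $\Lambda=\infty$ if the kernel is unbounded. Then
\be
\lim_{n\to\infty}\frac{\xi}{an}=V\equiv
\inf_{q>0}\frac{2\Lambda(q)}{q}.
\label{eq:V}
\ee
The volume $V$ is finite if and only if $\av{{\rm e}^{qL}}<\infty$ for
some $q>0$. For equal wires $V=c_0L^3$ with $0.62<c_0<0.64$, and
\be
T_{ES}\simeq\frac{9C_{ES}}{\pi c_0}\,
\frac{e^2\ln(1/\phi)}{\kappa a\,(nL^3)^2}
\approx 13\,\frac{e^2\ln(1/\phi)}{\kappa a\,(nL^3)^2},
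\label{eq:Tmono}
\ee
where $\phi$ is the volume fraction of metal.

Our second result concerns a power law, for which $V=\infty$. Let the
fraction of wires longer than $\ell\ge L_0$ be $(L_0/\ell)^\gamma$,
with $\gamma>3$, and put $N=nL_0^3$. For any $\epsilon>0$ and large
enough $N$,
\be
N^{-\epsilon}\le\frac{\xi}{a\,N^{(\gamma-2)/(\gamma-3)}}
\le\frac{C}{\ln N}.
\label{eq:power}
\ee
Consequently
\be
T_{ES}=\frac{e^2\ln(1/\phi)}{\kappa a}\,
N^{-2-\frac{1}{\gamma-3}+o(1)}.
\label{eq:Tpower}
\ee
For example, at $\gamma=4$ one has $T_{ES}\propto n^{-3}$ instead of
$n^{-2}$, even though $\av{L^2}$ and $\av{L^3}$ are finite.

We first recall the dielectric constant, which is known from slender
body theory~\cite{Shaqfeh,Sarychev}. Beyond the screening radius
$r_s=(n\av L)^{-1/2}$, a wire is surrounded by the average potential
$-{\bf E}\cdot\bx$. It therefore acts as the core of a coaxial
capacitor, with capacitance
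$\kappa/[2\ln(r_s/d)]\simeq\kappa/\ln(1/\phi)$ per unit length. At
distance $s$ from the center of a neutral wire, the linear charge
density is this capacitance times $s\,\bu\cdot{\bf E}$. The dipole
moment is $\kappa L^3(\bu\cdot{\bf E})\bu/[12\ln(1/\phi)]$. Averaging
over types gives, for $n\av{L^3}\gg\ln(1/\phi)$,
\be
\kappa_{\rm eff}\simeq\frac{\pi\kappa\,n\av{L^3}}{9\ln(1/\phi)} .
\label{eq:kappa}
\ee
Equations (\ref{eq:Tmono}) and (\ref{eq:Tpower}) follow by inserting
this and our values of $\xi$ into Eq.~(\ref{eq:ES}).

We now turn to the localization length. Equation (\ref{eq:V}) has the
form of the speed of a branching random walk~\cite{Biggins}. Branching
approximations have been used for long range
percolation~\cite{Penrose}, percolation of sticks~\cite{Broman},
shortest paths in polymer networks~\cite{Blanchet} and first passage on
spread-out cycles~\cite{Dey}. We have to find the walk that corresponds
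to the wires and show that loops do not change its speed.

The upper bound on $\xi$ comes from counting chains. For $p>q>0$ define
\be
Y=1+\sum_{\rm chains}\exp(qz_{\rm top}-pw).
\label{eq:Y}
\ee
The sum runs over all finite sequences of distinct wires. Here $w$ is
the sum of the gaps, including the one between the origin and the first
wire, and $z_{\rm top}$ is the height of the highest point of the last
wire. A path that goes on to a point $\bx$ at height $z$ must cross a
further gap of at least $z-z_{\rm top}$. Hence
\be
\exp[qz-pW(0,\bx)]\le Y\quad\mbox{for all }\bx ,
\label{eq:WY}
\ee
and $\av Y<\infty$ implies $\xi\le ap/q$.

For Poisson wires, $\av Y$ is a geometric series in the transfer kernel
${\cal K}(\tau,\tau')=n\int d^3x\,{\rm e}^{qz-pr(\bx)}$, where $\bx$ is
the displacement between two centers. The gap $r(\bx)$ is the distance
from $\bx$ to the parallelogram $\{s\bu-s'\bu'\}$ with $|s|\le L/2$,
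$|s'|\le L'/2$. The height $z$ exceeds that of the nearest point of the
parallelogram by at most $r$. Put $p'=p-q$. Points lying over the two
faces contribute at most $2nK/p'$. The remaining points within distance
$r$ fill the volume $\pi(L+L')r^2+4\pi r^3/3$. Therefore
\be
{\cal K}\le\frac{2nK}{p'}+n\,{\rm e}^{q(L+L')/2}
\left[\frac{2\pi(L+L')}{p'^2}+\frac{8\pi}{p'^3}\right].
\label{eq:calK}
\ee
The factor for the first wire of a chain is bounded by the second term
with $L'=0$, and the factor for the last wire by ${\rm e}^{qL/2}$.

If $\av{(1+L)^2{\rm e}^{qL}}<\infty$, both end factors are square
integrable, and the second term of Eq.~(\ref{eq:calK}) has norm
$O(n/p'^2)$. For $p=2n\Lambda(1+\epsilon)$ and large $n$, the norm of
${\cal K}$ is then below one, so that
$\limsup\xi/an\le2\Lambda(q)/q$. This covers all $q<q_0$, where $q_0$
is the boundary of convergence of $\av{{\rm e}^{qL}}$. Other $q$ do not
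lower the infimum. Indeed, $\Lambda$ is continuous from the left by
monotone convergence, and trial functions concentrated near $|u_z|=1$
give $\Lambda=\infty$ for $q>q_0$. This proves $\limsup\xi/an\le V$,
and also the criterion for $V$ to be finite.

To prove the opposite inequality we construct a path. Deleting wires
can only increase $W$, so we keep those with
$0<L_{\min}\le L\le L_{\max}$. As this window widens, the truncated
functions $\Lambda(q)/q$ increase to the full one. They are continuous
and diverge at $q\to0$ and $q\to\infty$. Their sublevel sets are thus
compact and nested, and their minima tend to $V/2$, whether it is finite
or not. It is therefore enough to treat bounded lengths.

Let us measure gaps by $t=nr$ and call $t$ the cost. As $n\to\infty$,
the neighbors of a wire form a Poisson set with intensity
\be
2|\bu\times\bu'|\,ds\,ds'\,dt\,d\tau' ,
\label{eq:tree}
\ee
and their centers are displaced by $s\bu-s'\bu'$. The mean number of
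wires that lie within $O(1/n)$ of each of two given nonparallel wires
tends to zero. Hence, for any fixed number of generations and bounded
costs, the neighbors, their neighbors and so on converge to a tree with
independent branches. The convergence is uniform in the starting wire,
because the set of types is compact.

Now weight each step of the tree by ${\rm e}^{q\Delta z-\theta t}$,
where $\Delta z$ is the rise of the center and $\theta=2\Lambda(q)$. The
transfer kernel becomes $K/\Lambda$. Its leading eigenvalue is one, and
its eigenfunction $\psi$ is bounded above and away from zero. With the
additional factor $\psi(\tau')/\psi(\tau)$, the weights define a Markov
chain with stationary density $\psi^2$. Its two-step transition density
is bounded below, so the law of large numbers holds uniformly in the
initial type. The mean cost and rise per step are
\be
\bar t=\frac{1}{2\Lambda},\qquad \bar z=\frac{\Lambda'}{\Lambda},
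\ee
the latter by the Hellmann-Feynman formula. The function $\Lambda/q$ is
analytic, so its derivative is negative just to the left of its
minimum. We choose such a $q$. Then
\be
h\equiv\theta\bar t-q\bar z=1-\frac{q\Lambda'}{\Lambda}>0,
\qquad \frac{\bar z}{\bar t}=2\Lambda' ,
\ee
and $\bar z/\bar t\to V$ as $q$ approaches the minimum.

Call a descendant in generation $m$ \emph{good} if its total rise and
cost differ from $m\bar z$ and $m\bar t$ by less than $m\epsilon$.
Removing the weights shows that, for large $m$, the mean number of good
descendants is at least $c\exp\{m[h-(q+\theta)\epsilon]\}$. For small
$\epsilon$ we can fix $m$ so that this mean exceeds $2$ for every
initial type. The variance is bounded by some $v$, since the costs
involved are bounded. Start with $M$ wires and replace them, round after
round, by their good descendants. By Chebyshev's inequality, a
population of size $Z$ fails to grow by a factor $3/2$ with probability
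at most $4v/Z$. It therefore survives forever with probability at least
$1-12v/M$.

The tree describes only a finite region, so we need a way to restart.
Sort the wires by the heights of their centers into layers of thickness
$L_{\min}/8$. A \emph{cautious step} leads from a wire to the nearest
wire of the next layer. Steeply inclined wires of that layer reach the
middle of the present wire, so the mean number of candidates within
distance $r$ is at least $cnr$. The cost of a cautious step thus has an
exponential tail, uniformly in $n$ and in the starting wire.

Group the layers into slabs of thickness $D$. From a wire in the top
layer of one slab, we cross the next slab using only its own wires. We
first climb a height $(m+2)L_{\max}$ by cautious steps. We then take
the $M$ nearest new neighbors and follow good descendants until one of
them is within $(m+2)L_{\max}$ of the top. We finish by cautious steps.
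The margins keep the whole path inside the slab. The good rounds cost at
most $D(\bar t+\epsilon)/(\bar z-\epsilon)$, and the other steps have a
mean cost bounded independently of $D$.

Declare a failure if the population dies or if those other steps cost
more than $\sqrt D$. At fixed $D$ and $n\to\infty$ the tree description
applies, so the failure probability is
$P_f\le12v/M+C_MD^{-1/2}+o(1)$. After a failure we cross the whole slab
by cautious steps instead. The mean square cost of that route is at most
$CD^2$. By the Cauchy-Schwarz inequality, the mean cost per unit height
is at most
\be
\frac{\bar t+\epsilon}{\bar z-\epsilon}+D^{-1/2}+C\sqrt{P_f}.
\label{eq:slab}
\ee
Different slabs contain independent wires, so this bound holds for any
number of successive slabs. By Eq.~(\ref{eq:def}) it is an upper bound
on $an/\xi$. We now let $n\to\infty$, $D\to\infty$, $M\to\infty$ and
$\epsilon\to0$, in this order, and then move $q$ to the minimum. This
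gives $\liminf\xi/an\ge V$ and completes the proof of Eq.~(\ref{eq:V}).

For equal wires, $V$ can be evaluated by hand. Put $k=qL$. Then
$f^2=L^2F(ku_z)$ with $F(y)=2(\cosh y-1)/y^2$. We use the Legendre
expansion
\be
|\bu\times\bu'|=\frac{\pi}{4}\Big[1-\sum_{l=2,4,\dots}
\beta_lP_l(\bu\cdot\bu')\Big],
\ee
in which $\beta_l>0$, $\beta_2=5/8$ and $\sum\beta_l=1$. Define
$F_l=\int_0^1F(ky)P_l(y)\,dy$. The Taylor series of $F$ shows that
$F_2\ge F_4\ge\dots\ge0$, and gives
\be
F_0=1+\frac{k^2}{36}+\frac{k^4}{1800}+\frac{k^6}{141120}+\dots
\ee
Each $P_l(\bu\cdot\bu')$ is a positive semidefinite kernel, so dropping
these terms bounds $\Lambda$ from above. The trial function $f$ bounds
it from below. Thus
\be
F_0-\frac{5F_2^2+3F_4^2}{8F_0}\le\frac{4\Lambda}{\pi L^2}\le F_0 .
\label{eq:sandwich}
\ee
After division by $k$, both sides have their minima close to $k=4$,
where $F_0=1.620$, $F_2=0.282$ and $F_4=0.027$. The minima are $0.397$
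and $0.405$. Multiplying by $\pi/2$ gives $0.62<c_0<0.64$.

We next consider the power law distribution. From here on $L_0=1$, so
that $n=N$. Wires longer than $\ell$ have concentration
$N\ell^{-\gamma}$, and the spheres built on them overlap as long as
$\ell$ is below
\be
L_*=N^{1/(\gamma-3)} .
\ee
Such wires are useless on their own, since Eq.~(\ref{eq:HS}) applied to
them gives only $\xi\sim aN\ell^{3-\gamma}$. But shorter wires can
bridge the wide gaps between them. Equation (\ref{eq:power}) says that,
to within $N^{o(1)}$, the electron advances by $L_*$ at the price of one
ordinary gap $1/N$. A related effect is known for reaction fronts with
L\'evy flights, whose speed is a power of the particle
number~\cite{Brockmann}.

We begin with the upper bound in Eq.~(\ref{eq:power}). Call a cube of
side $R$ \emph{$w$-cheap} if some path starting in it reaches distance
$R$ from its starting point while crossing less than $w$ of insulator.
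This event depends only on the wires that meet the concentric cube of
side $3R$. For $R\ge\ell\ge1$, the mean number of those wires that are
longer than $\ell$ is at most
\be
CN\ell^{-\gamma}(R^3+R^2\ell)\le
C(R/\ell)^3(L_*/\ell)^{\gamma-3}.
\label{eq:long}
\ee

Take $\ell=AL_*$ with a large constant $A$, and for the moment delete
all wires longer than $\ell$. Choose $q=(\ln\ell)/\ell$. Since
$(\ln L)/L$ decreases for $L\ge{\rm e}$, the remaining wires satisfy
${\rm e}^{qL}\le{\rm e}L$. Their moment $\av{(1+L)^2{\rm e}^{qL}}$, and
with it $\Lambda$, is therefore at most $C\av{L^3}$. By
Eq.~(\ref{eq:calK}), for $p=C_1N$ with a large constant $C_1$ we have
$\|{\cal K}\|\le1/2$ and $\av Y\le C$.

Put $R_0=12\gamma\ell$ and $w_0=qR_0/4p$. A displacement of length $R_0$
has a component of at least $R_0/\sqrt3$ along one of the six axis
directions. We apply Eq.~(\ref{eq:WY}) and Markov's inequality to these
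directions and to a grid of starting points with spacing $1/p$. A cube
of side $R_0$ is then $w_0$-cheap with probability at most
\be
C(pR_0)^3{\rm e}^{-qR_0/4}\le C\ell^{3(\gamma-2)-3\gamma}\to0 .
\ee
After restoring the long wires with the help of Eq.~(\ref{eq:long}),
this probability is $\rho_0\le CA^{3-\gamma}+o(1)$.

We pass to larger scales by a recursion of the kind used for the
Boolean model of balls~\cite{Gouere}. Let $b_j=20(j+1)^2$,
$R_{j+1}=b_jR_j$ and $w_{j+1}=(b_j-10)w_j$. Let $\rho_j$ be the
probability that a cube of side $R_j$ is $w_j$-cheap. A path that
reaches distance $R_{j+1}$ contains $b_j$ disjoint arcs, each reaching
distance $R_j$ from its own start. These arcs begin where the path first
hits the spheres of radii $0,R_j,2R_j,\dots$ around its starting point.
If the path crosses less than $w_{j+1}$ of insulator, at least $11$ arcs
cross less than $w_j$. Two of them start at least $10R_j$ apart, so two
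well separated cubes of a grid with spacing $R_j$ are $w_j$-cheap.

These two events become independent once the wires longer than $R_j$ are
deleted, and deletion can only lower their probabilities. There are at
most $(3b_j)^6$ pairs of cubes. Hence
\be
\rho_{j+1}\le(3b_j)^6\rho_j^2+Cb_j^3(L_*/R_j)^{\gamma-3}.
\ee
Here $b_{j+1}\le4b_j$ and $R_j\ge20^jAL_*$. For large $A$ and $N$,
induction gives $\rho_j\le\eta b_j^{-6}$ with $\eta=12^{-6}/2$, so that
$\rho_j\to0$. Since $\prod(1-10/b_j)>0$, we conclude that
\be
\frac a\xi\ge\inf_j\frac{w_j}{R_j}\ge c\,\frac qp
\ge c\,\frac{\ln N}{NL_*}.
\ee
This is the upper bound in Eq.~(\ref{eq:power}).

The lower bound rests on the following property of the short wires. For
fixed small $\epsilon$, any two given unit segments within distance $1$
of each other are joined by a chain whose total gap is at most
\be
w_s=N^{2\epsilon-1},
\label{eq:ws}
\ee
except with a probability smaller than any power of $1/N$.

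To see this, trim every wire to its central unit piece. Split the wires
at random into $\lceil\ln^2N\rceil$ groups, and each group into $m$
colors, where $m>1/\epsilon$ is a large fixed integer. Let $n'$ be the
concentration of one color in one group, and define $r$ by
$n'r=Q\equiv N^\epsilon$. Within a group, let $X$ count the chains of
$m$ wires, with colors $1,\dots,m$ in order, that join the two segments
with all gaps at most $r$. We count only \emph{admissible} chains. In
these, each wire has two points at least $1/10$ apart, one within $r$ of
its predecessor and the other within $r$ of its successor.

Cover a unit segment by $O(1/r)$ balls of radius $2r$. The lines through
one ball have measure $O(r^2)$, and the lines through two balls a finite
distance apart have measure $O(r^4)$. So a segment has on average at
most $CQ$ neighbors of a given color, and two segments have at most
$CQr$ admissible links of that color. A stretch of $j\ge1$ wires between
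given ends can therefore be filled in at most $(CQ)^jr$ ways on average.

Conversely, suppose that two segments are nearly parallel and are
shifted sideways by about $1/4$. They have at least $cQr$ links, because
lines joining their middle thirds are transverse to both and meet a
bounded number of balls. The first $m-1$ wires arrive in such a position
relative to the target in at least $cQ^{m-1}$ ways. Indeed, by
Eq.~(\ref{eq:tree}) the chain can turn in any direction and move any
distance between $1/10$ and $1$ along each wire. For large $m$ an open
set of such moves leads to the required position, and the bound is
uniform by compactness. Thus $\av X\ge cQ^mr\to\infty$.

Pairs of chains with no common wire contribute $\av X^2$ to $\av{X^2}$,
and identical pairs contribute $\av X$. In every other pair, the second
chain has at most $m-1$ new wires, forming at least one stretch. These
pairs contribute at most $CQ^{m-1}r\av X$. Hence
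\be
\frac{\av{X^2}-\av X^2}{\av X^2}\le\frac1{\av X}+\frac CQ\to0 .
\ee
Each group therefore contains a chain with probability at least $1/2$,
and all groups fail with probability at most $2^{-\ln^2N}$. Since
$(m+1)r\le w_s$ at large $N$, the property is proved.

Now take a box whose side is a fixed large power of $N$. Cover every
wire by unit pieces. The mean number of pairs of pieces in the box is a
power of $N$, and conditioning on two wires leaves the others Poisson.
So, except with a probability smaller than any power of $1/N$, all wires
that come within distance $1$ of each other in the box are joined with
total gap at most $w_s$.

We extend this to larger distances by a binary hierarchy, an idea
familiar from long range percolation~\cite{Biskup}. Choose lengths
$1=\ell_0<\dots<\ell_J=L_*N^{-\epsilon}$ with
$\ell_{j+1}/\ell_j\le N^{\epsilon(\gamma-3)/5}$ and with $J$ independent
of $N$. Consider two points at most $2\ell_{j+1}$ apart. A wire longer
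than $6\ell_{j+1}$ passes within $\ell_j/2$ of both if its center lies
in a volume $c\ell_{j+1}\ell_j^2$ and its direction lies in a solid
angle $c(\ell_j/\ell_{j+1})^2$. The mean number of such wires is at
least
\be
c\left(\frac{L_*}{\ell_{j+1}}\right)^{\gamma-3}
\left(\frac{\ell_j}{\ell_{j+1}}\right)^4
\ge cN^{\epsilon(\gamma-3)/5}.
\ee
The probability that there is none is exponentially small in this
number. We apply this to all such pairs of points of a grid with spacing
$1/2$ in the box. Again up to a negligible probability, for any two
points within $\ell_{j+1}$ of each other there is a wire that passes
within $\ell_j$ of both.

A gap $\ell_{j+1}$ between two wires can thus be traded for two gaps
$\ell_j$. By induction, wires within $\ell_J$ of each other, away from
the walls of the box, are joined with total gap at most $2^Jw_s$. Take
$x=NL_*$ and mark points at intervals of at most $\ell_J/2$ between $0$
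and $\bx$. Each has a wire within distance $1$, so
\be
W(0,\bx)\le2+(2x/\ell_J+1)\,2^Jw_s .
\ee
In the exceptional cases we use $W\le x$. The infimum in
Eq.~(\ref{eq:def}) then gives $a/\xi\le CN^{3\epsilon}/(NL_*)$. Since
$\epsilon$ is arbitrary, this completes the proof of
Eq.~(\ref{eq:power}).

Let us discuss when the model describes a real composite. As in
Ref.~\cite{HS}, the gaps must be wide, $r_c\gg d$ and $r_c\gg a$, and
decay inside the wires must be negligible over the length $\xi$. A
finite diameter multiplies ${\cal K}$ by at most ${\rm e}^{pd}$, which
is close to one because $p\sim1/r_c$. Each virtual state adds a
logarithm $s_0$ to the action~\cite{Beloborodov}. Our paths contain at
most of order one wire per $r_c$ of insulator, so this is negligible for
$s_0\ll r_c/a$. Keeping only the best chain is also consistent when $V$
is finite. Since $pa<1$, we have
$(\sum{\rm e}^{-w/a})^{pa}\le\sum{\rm e}^{-pw}$, so the bound obtained
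from $Y$ holds for the sum of the amplitudes of all chains. We assume,
as usual, that random amplitudes do not cancel systematically. Finally,
$T$ must be low enough for the hops to reach the limit (\ref{eq:def}).
In particular, they must be much longer than the wires that control
$\xi$. Where the Mott law replaces Eq.~(\ref{eq:ES})~\cite{HS}, the same
$\xi$ enters $T_M\propto\xi^{-3}$.

These results suggest a test with metallic whiskers or nanotube bundles.
To wires of length $L_1$, add a small fraction $\nu$ of wires of length
$L_2$. Put $g=\nu L_2^2/L_1^2$ and assume $1\ll\ln(1/g)\ll L_2/L_1$.
For $qL_1\ll1$, the average of $f^2$ over lengths is
$L_1^2[1+gF(qL_2u_z)]$. So $\Lambda$ stays near $\pi L_1^2/4$ until
$qL_2\simeq\ln(1/g)$, and grows exponentially afterwards. At large $n$,
which requires at least $\nu nL_2^3\gg1$, Eq.~(\ref{eq:V}) gives
\be
\xi\simeq\frac{\pi}{2}\,\frac{a\,nL_1^2L_2}{\ln(1/g)} .
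\ee
If $\nu L_2^3\ll L_1^3$, the admixture changes neither $r_c$ nor
$\kappa_{\rm eff}$. It nevertheless lowers $T_{ES}$ by a factor of about
$2.5\,L_2/[L_1\ln(1/g)]$.

Two questions remain open. We have found the exponent in
Eq.~(\ref{eq:power}), but not the slowly varying factor that accompanies
it. For the log-normal distribution often used for nanotubes,
Eq.~(\ref{eq:V}) shows that $\xi/n$ grows without bound, so that
Eq.~(\ref{eq:HS}) fails there too, but we have not determined the rate
of this growth.

\begin{thebibliography}{99}
\bibitem{ES} B. I. Shklovskii and A. L. Efros, \emph{Electronic
Properties of Doped Semiconductors} (Springer, Berlin, 1984).
\bibitem{Zhang} J. Zhang and B. I. Shklovskii, Phys. Rev. B {\bf 70},
115317 (2004).
\bibitem{Review} B. I. Shklovskii, arXiv:2403.19793.
\bibitem{Boris} B. I. Shklovskii, Sov. Phys. Solid State {\bf 26}, 353
(1984).
\bibitem{Beloborodov} I. S. Beloborodov, A. V. Lopatin, and V. M.
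Vinokur, Phys. Rev. B {\bf 72}, 125121 (2005).
\bibitem{HS} T. Hu and B. I. Shklovskii, Phys. Rev. B {\bf 74}, 054205
(2006); cond-mat/0604644.
\bibitem{Flexible} T. Hu and B. I. Shklovskii, Phys. Rev. B {\bf 74},
174201 (2006); cond-mat/0605639.
\bibitem{Otten} R. H. J. Otten and P. van der Schoot, Phys. Rev. Lett.
{\bf 103}, 225704 (2009).
\bibitem{Nigro} B. Nigro \emph{et al.}, Phys. Rev. Lett. {\bf 110},
015701 (2013); arXiv:1301.6006.
\bibitem{Kingman} J. F. C. Kingman, Ann. Probab. {\bf 1}, 883 (1973).
\bibitem{Shaqfeh} G. H. Fredrickson and E. S. G. Shaqfeh, Phys. Fluids
A {\bf 1}, 3 (1989).
\bibitem{Sarychev} A. N. Lagarkov and A. K. Sarychev, Phys. Rev. B
{\bf 53}, 6318 (1996).
\bibitem{Biggins} J. D. Biggins, Adv. Appl. Probab. {\bf 8}, 446
(1976), building on work of Hammersley and Kingman.
\bibitem{Penrose} M. D. Penrose, Ann. Appl. Probab. {\bf 3}, 253
(1993).
\bibitem{Broman} E. I. Broman, arXiv:2111.01520.
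\bibitem{Blanchet} J. Blanchet, W. Cai, S. Mohanty, and Z. Zhang,
arXiv:2404.09064.
\bibitem{Dey} P. S. Dey and D. Kim, arXiv:2609.00110.
\bibitem{Brockmann} D. Brockmann and L. Hufnagel, Phys. Rev. Lett.
{\bf 98}, 178301 (2007); cond-mat/0401322.
\bibitem{Gouere} J.-B. Gou\'er\'e, Ann. Probab. {\bf 36}, 1209 (2008);
J.-B. Gou\'er\'e and M. Th\'eret, Electron. J. Probab. {\bf 22}, 49
(2017).
\bibitem{Biskup} M. Biskup, Ann. Probab. {\bf 32}, 2938 (2004). For
heavy-tailed elongated grains in the plane, see M. Hil\'ario and D.
Ungaretti, arXiv:2103.09786.
\end{thebibliography}

\end{document}
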